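\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{Stealths on stationary black holes in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stealth configurations of a scalar field with coupling $\xi R\Psi^2$ and
arbitrary self-interaction in any dimension $D\geq2$. No ansatz for the field and no
gravitational field equation are used. We prove that on a stationary, asymptotically flat
black hole with a bifurcate horizon, rotating or not, every nowhere vanishing stealth is
stationary. The same holds, whatever the horizon, when a mass term dominates the curvature at
infinity. On an arbitrary spacetime, we show that a stealth can break a Killing symmetry only
if its potential lies in an explicit three-parameter family, and that one parameter vanishes
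unless the metric is Einstein. The Schwarzschild and Kerr black holes carry no nonconstant
stealth.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Gravitational field equations pass every symmetry of the metric on to the total
energy-momentum tensor, and from there it often passes to the matter fields. This reasoning
gives nothing for a \emph{stealth}, a field $\Psi$ for which the two sides of the equations
vanish separately,
\begin{equation}
E_{ab}=0=T^S_{ab}.
\end{equation}
Here $E_{ab}$ collects gravity and all other matter, and $T^S_{ab}$ is the energy-momentum
tensor of $\Psi$. The first stealth, found on the static BTZ black hole \cite{AMZ}, does depend
on time. Further examples live on flat space \cite{AMTZ}, on cosmologies \cite{AGRT}, on black
holes of higher-curvature gravity \cite{BH,Has} and on anisotropic holographic
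backgrounds \cite{AHJ}.

Alvarez, Campuzano, Cruz, Rojas and Saavedra \cite{ACCRS} determined the stealths of the
charged $(1+1)$-dimensional dilatonic black hole. They found them to be time independent, which
they regarded as atypical, and they expected similar configurations on the Schwarzschild
background. Barja\v{s}i\'c and Smoli\'c \cite{BS} later classified the potentials that allow a
stealth to break a Killing symmetry of an \emph{Einstein} metric. They noted that
four-dimensional black holes with symmetry-breaking stealth hair had been neither found nor
excluded. Franzin and Smoli\'c \cite{FS} excluded time-dependent stealths without potential on
Schwarzschild, and left the Kerr case open. Erices, Guajardo and Lara \cite{EGL} solved the
stealth conditions for the metric within particular ans\"atze, and recovered
Schwarzschild(-AdS) only with a constant field.

Here we remove the restriction to particular metrics. Theorem~\ref{th1} shows that the time
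independence found in \cite{ACCRS} holds on all asymptotically flat black holes with a
bifurcate horizon, in every dimension and for every coupling $\xi\neq0$ and potential. No
boundary condition is imposed on $\Psi$. The reason is that time translation acts linearly on
a finite-dimensional space of solutions. The horizon makes this action diagonalizable, while
the flat infinity makes it nilpotent. Theorem~\ref{th2} extends the classification of
\cite{BS} from Einstein metrics to all metrics, and shows that only a smaller family of
potentials survives on non-Einstein backgrounds.

Several tools are borrowed. The substitution that linearizes the stealth equations goes back
to \cite{AMZ,AMTZ}. Geometers know the resulting equation as the generalized quasi-Einstein
equation \cite{Cat,JW}. Its closure into a first-order system is familiar from conformal and
quasi-Einstein geometry \cite{BEG,Case}, and so are its first integral \cite{KK} and its
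algebraic integrability condition \cite{Bri,KNT}. The construction of a Killing field from two
solutions appears in \cite{HPW}.

Section~\ref{s2} presents the model and the backgrounds. Section~\ref{s3} derives the two
theorems and applies them to special cases. Section~\ref{s4} contains the conclusions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Black holes with a non-minimally coupled scalar field}
\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider the action
\begin{equation}
S=S_0-\int d^Dx\sqrt{-g}\left[\frac12\nabla_a\Psi\nabla^a\Psi+\frac{\xi}{2}R\Psi^2
+U(\Psi)\right],\qquad \xi\neq0,
\label{action}
\end{equation}
where $S_0$ is any action that does not contain $\Psi$. A stealth is a solution of
$\Box\Psi-\xi R\Psi=dU/d\Psi$ for which
\begin{equation}
T^S_{ab}=\nabla_a\Psi\nabla_b\Psi-g_{ab}\left(\frac12\nabla_c\Psi\nabla^c\Psi+U\right)
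+\xi\left(g_{ab}\Box-\nabla_a\nabla_b+G_{ab}\right)\Psi^2
\label{T}
\end{equation}
vanishes. Wherever $d\Psi\neq0$, the scalar equation follows from $\nabla^aT^S_{ab}=0$.

Spacetimes are connected, $g$ and $\Psi$ are smooth, and $U$ is smooth away from $\Psi=0$. Our
curvature convention is $[\nabla_a,\nabla_b]v_c=R_{abc}{}^dv_d$, with $R_{bd}=g^{ac}R_{abcd}$.
We abbreviate
\begin{equation}
\nu=1-\frac1{4\xi},\qquad \beta=1+(D-2)\nu .
\end{equation}
Thus $\nu\neq1$ always, $\nu=0$ means $\xi=1/4$, and $\beta=0$ means the conformal coupling
$\xi_c=(D-2)/[4(D-1)]$.

\subsection{Stationary black hole backgrounds}

Let $\mathcal E$ be a connected open region with a stationary Killing field $K_0=\partial_t$.
It may also have rotational Killing fields $K_i$, whose flows on $\mathcal E$ are
$2\pi$-periodic and which commute with $K_0$ and with each other. We shall use three conditions.

\begin{itemize}
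\item[(A)] \emph{Asymptotic flatness.} There are points $x_j\in\mathcal E$, with orthonormal
frames, at which the components of $K_0$ stay bounded while those of $\nabla K_0$ and $R_{ab}$
tend to zero as $j\to\infty$.

\item[(H)] \emph{Bifurcate horizon.} A combination $K_H=K_0+\sum_i\Omega_iK_i$ with constant
coefficients generates a bifurcate Killing horizon of surface gravity $\kappa\neq0$. Some point
$p$ of the bifurcation surface is the endpoint of a smooth curve in $\mathcal E$, and $g$ and
$K_H$ are smooth near $p$.

\item[(M)] \emph{Dominant mass term.} Here $D\geq4$, and there are radii $r_j\to\infty$ such
that, in the frames of (A), $r_j^{D-1}\nabla_aR_{bc}\to0$ and $r_j^{D-1}R_{abcd}$ tends to the
value it has for a Schwarzschild--Tangherlini metric of nonzero mass.
\end{itemize}

Condition (A) holds whenever the metric and its first two derivatives approach their Minkowski
values in stationary coordinates, however slowly. Condition (M) holds for the Kerr--Newman and
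Myers--Perry metrics, including the extremal ones. The background of \cite{ACCRS},
\begin{equation}
g=-f\,dt^2+\frac{dr^2}{f},\qquad f=1-\frac{2m}{Q}e^{-Qr}+\frac{q^2}{Q^2}e^{-2Qr},
\label{2d}
\end{equation}
satisfies (A), and it satisfies (H) when $m>|q|$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stealth configurations on backgrounds with a Killing field}
\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first put the stealth conditions in linear form on an arbitrary spacetime. Where
$\Psi\neq0$, write $\Psi^2=e^h$. Then (\ref{T}) becomes
\begin{equation}
\frac{T^S_{ab}}{\xi\Psi^2}=R_{ab}-\nabla_a\nabla_bh-\nu\nabla_ah\nabla_bh
+g_{ab}\left[\Box h+\frac{1+\nu}{2}(\nabla h)^2-\frac R2-\frac{U}{\xi\Psi^2}\right].
\label{Th}
\end{equation}
Define
\begin{equation}
\sigma=e^{\nu h},\qquad s=\frac{\sigma-1}{\nu},\qquad w=ds=\sigma\,dh,
\end{equation}
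with $s=h$ when $\nu=0$. In these variables $\xi=1/4$ needs no separate treatment. The
trace-free part of (\ref{Th}) vanishes exactly when, for some function $\ell$,
\begin{equation}
\nabla_a\sigma=\nu w_a,\qquad \nabla_aw_b=\sigma R_{ab}+\ell g_{ab}.
\label{lin}
\end{equation}
The trace of (\ref{Th}) then gives the potential,
\begin{equation}
U=\frac{\xi\Psi^2}{\sigma^2}\,P,\qquad
P=\frac12R\sigma^2+(D-1)\sigma\ell+\frac{1-\nu}{2}w_aw^a .
\label{P}
\end{equation}

Let $\V$ be the vector space of all triples $\Sigma=(\sigma,w,\ell)$ that solve (\ref{lin}) on
a given connected region, with no condition on the sign of $\sigma$. The one-form $w$ is always
closed. Commuting derivatives in (\ref{lin}) gives
\begin{equation}
R_{abc}{}^dw_d=2\nu\,w_{[a}R_{b]c}+2\nabla_{[a}\ell\,g_{b]c}+\sigma C_{abc},
\qquad C_{abc}=\nabla_aR_{bc}-\nabla_bR_{ac}.
\label{curl}
\end{equation}
Its contraction with $g^{ac}$ is
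\begin{equation}
(D-1)\nabla_b\ell=-(1-\nu)R_{ba}w^a-\nu Rw_b-\frac12\sigma\nabla_bR .
\label{dl}
\end{equation}
We draw three consequences.

First, by (\ref{lin}) and (\ref{dl}), $\Sigma$ obeys a homogeneous linear ordinary differential
equation along every curve. It is therefore fixed by its value at one point, and
$\dim\V\leq D+2$. It also has a finite limit along any smooth curve that ends at a boundary
point where the metric is smooth.

Second, differentiate $P$ using (\ref{lin}) and (\ref{dl}). The curvature terms cancel, and
every element of $\V$ satisfies
\begin{equation}
dP=\beta\,\ell\,w,\qquad\text{hence}\qquad \beta\,d\ell\wedge w=0 .
\label{dP}
\end{equation}
In particular $P$ is locally a function of $s$ where $ds\neq0$. There, any $\Psi$ that solves
(\ref{lin}) is a stealth for the potential defined by (\ref{P}).

Third, the Lie derivative along a Killing field $K$ maps $\V$ to itself. By (\ref{lin}),
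(\ref{dl}) and $K^a\nabla_aR=0$, it acts algebraically at each point:
$(\Lie_K\Sigma)(x)=A_K(x)\Sigma(x)$, where
\begin{equation}
A_K\begin{pmatrix}\sigma\\ w_a\\ \ell\end{pmatrix}
=\begin{pmatrix}\nu K^bw_b\\[2pt]
\sigma R_{ab}K^b+\ell K_a+w_b\nabla_aK^b\\[2pt]
-\frac{1}{D-1}\left[(1-\nu)R_{bc}+\nu Rg_{bc}\right]K^bw^c\end{pmatrix}.
\label{A}
\end{equation}
Since $\Lie_K\Sigma$ is again in $\V$, iteration gives
$(\Lie_K^n\Sigma)(x)=A_K(x)^n\Sigma(x)$.

Assuming that $\Psi$ has no zeros loses little. Suppose that $\Psi\not\equiv0$ vanishes
somewhere, and take a coordinate ball on which $\Psi\neq0$, with a zero $y$ on its boundary.
Integration along radii extends $\Sigma$ smoothly to the closed ball, with $\Sigma(y)\neq0$. If
$\nu\leq0$, boundedness of $\sigma$ and $w$ contradicts $h\to-\infty$. If $\nu>0$, then
$\sigma(y)=0$ and $(w,\ell)(y)\neq0$, so by (\ref{lin}) $\sigma$ vanishes to order one or two
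along a generic inward ray. Smoothness of $\Psi=\pm\sigma^{1/(2\nu)}$ then requires $1/\nu$ to
be an integer. Hence a nontrivial smooth stealth can have zeros only for
\begin{equation}
\xi=\frac{n}{4(n-1)},\qquad n=2,3,\dots
\label{exc}
\end{equation}

\subsection{Time dependence on a black hole}

\paragraph{The horizon.}
Assume (H). At $p$ the field $K_H$ vanishes, and $F_a{}^b=\nabla_aK_H^b$ generates a boost of
the plane normal to the bifurcation surface, so that $F^3=\kappa^2F$. By (\ref{A}),
$A_{K_H}(p)$ sends $(\sigma,w,\ell)$ to $(0,Fw,0)$ and obeys the same cubic relation. For any
$\Sigma\in\V$, the solution $(\Lie_{K_H}^3-\kappa^2\Lie_{K_H})\Sigma$ thus tends to zero along
the curve ending at $p$. By uniqueness for the equation along that curve, it vanishes
identically:
\begin{equation}
\Lie_{K_H}^3=\kappa^2\Lie_{K_H}\quad\text{on }\V .
\label{cubic}
\end{equation}
So $\Lie_{K_H}$ is diagonalizable, with eigenvalues among $0,\pm\kappa$.

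For a nowhere vanishing stealth, consider the function
$K_H^3s-\kappa^2K_Hs=K_H^a(\Lie_{K_H}^2w-\kappa^2w)_a$. Its gradient vanishes by (\ref{cubic}),
and it tends to zero at $p$, so it is zero. In coordinates $(u,x)$ with $K_H=\partial_u$, this
means
\begin{equation}
s=s_0(x)+s_+(x)\,e^{\kappa u}+s_-(x)\,e^{-\kappa u}.
\label{law}
\end{equation}
Whatever the asymptotics, the surface gravity fixes the only possible evolution along $K_H$.

\paragraph{Infinity.}
Assume (A). Up to terms that tend to zero, $A_{K_0}(x_j)$ is the map
\[
(\sigma,w_a,\ell)\longmapsto(\nu K_0^bw_b,\ \ell K_{0a},\ 0),
\]
which is bounded in $j$ and has vanishing cube. Hence $A_{K_0}(x_j)^3\to0$. An eigenvector of
$\Lie_{K_0}$ in $\V\otimes\mathbb C$ is nonzero at every point, so its eigenvalue is an
eigenvalue of every $A_{K_0}(x_j)$ and must be zero. Thus $\Lie_{K_0}$ is nilpotent on $\V$.

\paragraph{Horizon and infinity together.}
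Assume (A) and (H), and put $\Phi=\sum_i\Omega_iK_i$. Periodicity gives
$\exp(2\pi\Lie_{K_i})=1$ on $\V$. Each $\Lie_{K_i}$ is therefore diagonalizable over
$\mathbb C$ with imaginary eigenvalues. These operators commute, so the same is true of
$\Lie_\Phi$. Now $\Lie_{K_0}=\Lie_{K_H}-\Lie_\Phi$ is a difference of commuting diagonalizable
operators. It is both diagonalizable and nilpotent, so it is zero. Then
$\Lie_{K_H}=\Lie_\Phi$ has eigenvalues that are both real and imaginary, and we obtain
\begin{equation}
\Lie_{K_0}=\Lie_{K_H}=\Lie_\Phi=0\quad\text{on }\V .
\label{zero}
\end{equation}
For a stealth, $d(Ks)=\Lie_Kw$, so $K_Hs$ and $\Phi s$ are constants. The first vanishes
because $K_H^aw_a\to0$ at $p$. The second vanishes because each orbit of $\Phi$ lies in a
compact orbit of the rotations, on which $s$ is bounded. Hence $K_0s=0$ too.

\paragraph{A dominant mass term.}
Eliminating $\nabla\ell$ between (\ref{curl}) and (\ref{dl}) gives
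\begin{equation}
\mathcal W_{abc}{}^dw_d=\sigma\left(C_{abc}-\frac{1}{D-1}\nabla_{[a}R\,g_{b]c}\right),
\label{alg}
\end{equation}
where
\begin{equation}
\mathcal W_{abc}{}^dv_d=R_{abc}{}^dv_d-2\nu\,v_{[a}R_{b]c}
+\frac{2}{D-1}\left((1-\nu)v^dR_{d[a}+\nu Rv_{[a}\right)g_{b]c}.
\label{W}
\end{equation}
Assume (A) and (M). Then $r_j^{D-1}R_{ab}\to0$, so $r_j^{D-1}\mathcal W(x_j)$ tends to a
Tangherlini curvature tensor. That tensor is diagonal in the static frame and all its
coordinate sectional curvatures are nonzero, so it annihilates no nonzero vector. For large $j$,
$\mathcal W$ is therefore injective near $x_j$. There (\ref{alg}) gives $w=\sigma\omega$, where
the smooth one-form $\omega$ depends only on $g$ and $\xi$. Condition (M) also gives
$\omega(x_j)\to0$.

If $\sigma(x_j)=0$, then $d\sigma=\nu\sigma\omega$ makes $\sigma$, and with it $\Sigma$, vanish
near $x_j$. Hence $\dim\V\leq1$. A nilpotent operator on such a space is zero, and so is the
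generator of a periodic flow. For a stealth, $dh=w/\sigma$ is thus unique, and $Kh$ is constant
when $K$ is $K_0$ or any Killing field with periodic flow. In the periodic case the constant is
zero because the orbits close. For $K_0$ it equals $K_0^a\omega_a(x_j)$, which tends to zero.
We have proved the following.

\begin{theorem}\label{th1}
Let $\mathcal E$ satisfy {\rm(A)}, and let $\Psi$ be a nowhere vanishing stealth on
$\mathcal E$, for any $D\geq2$, any $\xi\neq0$ and any potential.
\begin{itemize}
\item[(a)] If {\rm(H)} holds, then $\partial_t\Psi=0$ and $K_H\Psi=0$.
\item[(b)] If {\rm(M)} holds, then $\partial_t\Psi=0$, and $\Psi$ is invariant under every
Killing field with periodic flow. Any other nowhere vanishing stealth with the same $\xi$ is a
constant multiple of $\Psi$.
\end{itemize}
\end{theorem}

Zeros are possible only for the couplings (\ref{exc}). Even then the invariance statements
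hold if $\mathcal E$ is analytic and simply connected. Indeed, (\ref{lin}) and (\ref{dl}) say
that $\Sigma$ is parallel for an analytic connection, so it extends from any component of
$\{\Psi\neq0\}$ to $\mathcal E$, just as local Killing fields do \cite{Nom}. The relevant
operators $\Lie_K$ vanish on $\V$, so $K\sigma=0$. Since $\nu\neq0$, this gives $K\Psi=0$.

\subsection{The self-interacting potential}

We now drop (A), (H) and (M). Let $\Psi>0$ be a stealth on any spacetime, and let $K$ be a
Killing field such that $\tau=Ks$ is not identically zero. Then
\begin{equation}
\Lie_K\Sigma=(\nu\tau,\ d\tau,\ K\ell)\in\V .
\label{second}
\end{equation}
If $\tau$ vanished on an open set, this solution would vanish everywhere, and so would $\tau$.
Hence $\tau\neq0$, and so $w\neq0$, on a dense set. By (\ref{P}), $P$ is a function of $s$, and
(\ref{dP}) gives $P'(s)=\beta\ell$ everywhere. Primes in this subsection denote $d/ds$.

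If $\beta=0$, then $P$ is constant and $U\propto\Psi^{2D/(D-2)}$. From now on let $\beta\neq0$,
so that $\ell=L(s)$ for a smooth function $L$.

\paragraph{The function $L$ is affine.}
Suppose that $L''(s)\neq0$ on an open set, which we shrink as needed. We may take $\tau\neq0$
there. Applying (\ref{dP}) to the solution (\ref{second}), for which $K\ell=L'\tau$, we get
\[
0=d(L'\tau)\wedge d\tau=\tau L''\,ds\wedge d\tau .
\]
So $\tau=\tau(s)$. Comparing (\ref{lin}) for $\Sigma$ and for $\Lie_K\Sigma$ now yields
\begin{equation}
(\nu\tau-\sigma\tau')R_{ab}=\tau''w_aw_b+(L\tau'-L'\tau)g_{ab}.
\label{dep}
\end{equation}
The tensors $w_aw_b$ and $g_{ab}$ are linearly independent. If $\nu\tau-\sigma\tau'$ vanishes
identically, it follows that $\tau''=0$ and $L\propto\tau$, which contradicts $L''\neq0$.

Otherwise we may divide by $\nu\tau-\sigma\tau'$. With $\theta=ds/\tau(s)$, this gives
\[
R_{ab}=c_1(s)\,\theta_a\theta_b+c_2(s)\,g_{ab}.
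\]
The form $\theta$ is closed and $K^a\theta_a=1$, so $\Lie_K\theta=0$. Then $\Lie_KR_{ab}=0$
forces $c_1$ and $c_2$ to be constant. If $c_1=0$, Eq.~(\ref{dl}) makes $L'$ constant, a
contradiction. If $c_1\neq0$, the contracted Bianchi identity gives $\nabla^a\theta_a=0$. By
(\ref{lin}),
\[
\nabla_a\theta_b=\alpha\,\theta_a\theta_b+\gamma\,g_{ab},\qquad
\gamma=\frac{c_2\sigma+L}{\tau},
\]
for some function $\alpha$. The equations $K(\theta_a\theta^a)=0$ and $\nabla^a\theta_a=0$ read
\[
\alpha\,\theta_a\theta^a+\gamma=0,\qquad \alpha\,\theta_a\theta^a+D\gamma=0 .
\]
Thus $\gamma=0$ and $L=-c_2(1+\nu s)$, again a contradiction.

The range of $s$ is an interval, so $L'=k$ is constant on it. The quantity
$\delta=k\sigma-\nu\ell$ is then constant too, and $P$ is a polynomial of degree at most two in
$s$. Equation (\ref{P}) becomes
\begin{equation}
U=\begin{cases}
\lambda_1\Psi^2+\lambda_2\Psi^{(1-2\xi)/\xi}+\lambda_3\Psi^{1/(2\xi)},&\xi\neq1/4,\\[4pt]
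\Psi^2\left(\lambda_1+\lambda_2\ln\Psi+\lambda_3\ln^2\Psi\right),&\xi=1/4.
\end{cases}
\label{U}
\end{equation}
Here $\lambda_3=-\xi\beta\delta/\nu^2$ in the first line and $\lambda_3=\delta/2$ in the second.

\paragraph{The last term requires an Einstein metric.}
Set
\[
X_a=\sigma\nabla_a\tau-\nu\tau w_a=\sigma^2\nabla_a(Kh),\qquad
S_{ab}=\nu R_{ab}+kg_{ab},\qquad \psi=\delta\,\tau .
\]
Equation (\ref{lin}) for the two solutions gives $\nabla_a\nabla_b\tau=\tau S_{ab}$ and
\begin{equation}
\nabla_aX_b=\psi g_{ab}+\frac{\nu}{\sigma}\left(w_aX_b-X_aw_b\right).
\label{dX}
\end{equation}
So $\Lie_Xg_{ab}=2\psi g_{ab}$. The conformal variation of the Ricci tensor is then
\begin{equation}
\Lie_XR_{ab}=-(D-2)\nabla_a\nabla_b\psi-g_{ab}\Box\psi
=-\psi\left[(D-2)S_{ab}+S^c{}_c\,g_{ab}\right].
\label{LR1}
\end{equation}

We compute this tensor in a second way. Define $\mu$, $B_{ab}$ and $z_a$ by
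\[
(1-\nu)\mu=-\nu R-(D-1)k,\qquad B_{ab}=R_{ab}-\mu g_{ab},\qquad
z_a=\frac{\nu}{\sigma}B_{ab}w^b .
\]
For the two solutions, Eq.~(\ref{dl}) reads
\begin{equation}
(1-\nu)B_{ab}w^b=-\frac{\sigma}{2}\nabla_aR,\qquad
(1-\nu)B_{ab}\nabla^b\tau=-\frac{\nu\tau}{2}\nabla_aR .
\label{B}
\end{equation}
Together with (\ref{dX}), this gives
\begin{equation}
B_{ab}X^b=0,\qquad \nabla_a\mu=2z_a,\qquad B_c{}^a\nabla_bX_a=\psi B_{bc}-X_bz_c .
\label{aux}
\end{equation}
Next, multiply (\ref{curl}) for $\Lie_K\Sigma$ by $\sigma$, and subtract $\nu\tau$ times
(\ref{curl}) for $\Sigma$. The equation for $\Sigma$ and this difference are, respectively,
\[
R_{abcd}w^d=2w_{[a}S_{b]c}+\sigma C_{abc},\qquad R_{abcd}X^d=2X_{[a}S_{b]c}.
\]
Contract the first with $X^a$, and evaluate its left side by the second, using
$R_{abcd}=R_{dcba}$. Since $S_{ab}=\nu B_{ab}+(\nu\mu+k)g_{ab}$, the result is
\[
X^aC_{abc}=\frac1\sigma\left(w_bS_{ca}X^a-X_cS_{ba}w^a\right)=-z_bX_c .
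\]
Differentiating $B_{ac}X^a=0$ and using (\ref{aux}) gives
\[
X^a\nabla_bR_{ac}=2z_bX_c+X_bz_c-\psi B_{bc}.
\]
The sum of the last two equations is $X^a\nabla_aR_{bc}=z_bX_c+X_bz_c-\psi B_{bc}$. With
(\ref{aux}) once more,
\begin{equation}
\Lie_XR_{bc}=X^a\nabla_aR_{bc}+R_c{}^a\nabla_bX_a+R_b{}^a\nabla_cX_a
=\psi B_{bc}+2\mu\psi g_{bc}.
\label{LR2}
\end{equation}
Equating the trace-free parts of (\ref{LR1}) and (\ref{LR2}), we arrive at
\begin{equation}
\beta\,\delta\,\tau\left(R_{ab}-\frac RDg_{ab}\right)=0 .
\end{equation}
Since $\tau\neq0$ on a dense set, $\lambda_3\neq0$ forces the metric to be Einstein. We never
divided by the norm of $w$ or $X$, so null gradients are included.

Two further conclusions follow. If $D=2$, then $B_{ab}$ is proportional to $g_{ab}$.
Contracting the first equation of (\ref{B}) with $K^a$ gives $B_{ab}=0$, and then $dR=0$. If
$\delta=0$, in any dimension, then $X$ is a Killing field by (\ref{dX}), and $\ell/\sigma$ is
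constant. If moreover $X=0$, then $\Lie_Kdh=0$. In that case $P/\sigma^2$ is a $K$-invariant
function of $s$, hence a constant. We collect these results.

\begin{theorem}\label{th2}
Let $\Psi>0$ be a stealth on any spacetime of dimension $D\geq2$, and suppose that
$K\Psi\not\equiv0$ for some Killing field $K$. Then $U$ has the form {\rm(\ref{U})} on the range
of $\Psi$. Moreover:
\begin{itemize}
\item[(a)] If $\xi=\xi_c$, then $\lambda_1=\lambda_3=0$.
\item[(b)] If the metric is not Einstein, then $\lambda_3=0$. If $D=2$, the curvature is
constant.
\item[(c)] If $\xi\neq\xi_c$ and $\lambda_3=0$, then $\Psi^{4\nu}\nabla^a(K\ln\Psi)$ is a
hypersurface-orthogonal Killing field. It can vanish identically only if $\lambda_2=0$.
\end{itemize}
\end{theorem}

For $R_{ab}=\Lambda g_{ab}$, Eq.~(\ref{dl}) gives $k=-[1+(D-1)\nu]\Lambda/(D-1)$, and (\ref{U})
reduces to the potentials of \cite{BS}.

The family (\ref{U}) cannot be made smaller in general. On a space of constant curvature, $s$
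may be any affine function of the embedding coordinates, or $a+b_cx^c+e\,x_cx^c$ in flat space.
The values of $s$, $w\neq0$ and $\ell$ at a point are then free. So are those of $P$ and $P'$,
while $P''=\beta k$ is set by the curvature. For $\xi\neq\xi_c$ and $\xi\neq(D-1)/(4D)$, every
potential (\ref{U}) therefore occurs.

The term $\lambda_2$ also occurs on non-Einstein backgrounds. For $D\geq4$ and $\nu\neq0$, take
the product of a Lorentzian surface $g_2$ of constant Gaussian curvature $c\neq0$ and an
Einstein space with Ricci constant $c(1+1/\nu)$. Any positive solution of
$\nabla\nabla\sigma=-c\sigma g_2$ on the surface solves (\ref{lin}). Its $\lambda_2$ is a
nonzero multiple of the free constant $(\nabla\sigma)^2+c\sigma^2$.

\subsection{Some particular cases}

\subsubsection{The $D=2$ case}

Take $g=-f\,dt^2+dr^2/f$ with any $f(r)$ such that $f'''\not\equiv0$. Since $R=-f''$ is not
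constant, Theorem~\ref{th2} makes every positive stealth static, in agreement with the Birkhoff
theorem of dilaton gravity \cite{GKV}. Equations (\ref{lin}) and (\ref{P}) then give
\begin{equation}
s=ar+b,\qquad U=\xi\Psi^2\left(\frac{af'}{2\sigma}+\frac{a^2f}{8\xi\sigma^2}\right),
\end{equation}
with constants $a$ and $b$. For the function (\ref{2d}), these are the fields and potentials of
\cite{ACCRS}, both for $\xi\neq1/4$ and for $\xi=1/4$.

\subsubsection{The static case}

Let $g=-N^2dt^2+\bar g$, where $N>0$ and the spatial metric $\bar g$ are time independent. For
$\xi\neq1/4,\xi_c$, a time-dependent stealth exists locally if and only if
\begin{equation}
(1+\nu)\bar\nabla_i\bar\nabla_jN-\nu N\bar R_{ij}=kN\bar g_{ij},\qquad
(\bar\nabla N)^2+\nu N\bar\nabla^2N-kN^2=c
\label{static}
\end{equation}
for some constants $k$ and $c$.

To see this, recall that $R_{ti}=0$, $R_{tt}=N\bar\nabla^2N$ and
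$R_{ij}=\bar R_{ij}-\bar\nabla_i\bar\nabla_jN/N$. The $ti$ components of (\ref{lin}) give
$\tau=\partial_ts=Nb(t)$. The equation $\nabla_a\nabla_b\tau=\tau S_{ab}$ then separates into
(\ref{static}) and $\ddot b=cb$. Conversely, given (\ref{static}), take a positive nonconstant
local solution of $\ddot b=cb$. Then $\sigma=Nb$, $w=d\sigma/\nu$ and $\ell=k\sigma/\nu$ solve
(\ref{lin}).

The static BTZ black hole satisfies (\ref{static}) with $c=\kappa^2$, and its stealth \cite{AMZ}
has the form (\ref{law}). So (A) cannot be dropped from Theorem~\ref{th1}(a). The stealths on
flat space \cite{AMTZ} show that (A) alone is not enough. A second horizon can, however, replace
(A). If $\partial_t$ generates two bifurcate horizons bounding $\mathcal E$, with
$\kappa_1^2\neq\kappa_2^2$, then (\ref{law}) holds for both values, and $\partial_ts=0$.

\subsubsection{The spherically symmetric case}

Black holes covered by Theorem~\ref{th1} can carry nonconstant stealths for every $\xi$ and
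every $D=n+2\geq4$. For $g=-f\,dt^2+dr^2/f+\rho^2d\Omega_n^2$, with $f$, $\rho$ and $h$
functions of $r$, the trace-free part of (\ref{Th}) reduces to
\begin{equation}
n\rho''=-(h''+\nu h'^2)\rho,\qquad
\left[e^h\rho^{n+2}\left(f/\rho^2\right)'\right]'=-2(n-1)e^h\rho^{n-2}.
\label{sph}
\end{equation}
We use the inverse method known from minimally coupled fields \cite{BrS}. Choose
$h=\epsilon e^{-r}$, let $\rho$ be the solution of the first equation with $\rho-r\to0$, and put
\begin{equation}
f=\rho^2\int_r^\infty\frac{(n-1)\,dy}{e^{h(y)}\rho(y)^{n+2}}
\left[2\int_1^ye^{h(x)}\rho(x)^{n-2}dx-1\right].
\end{equation}
This solves the second equation. As $\epsilon\to0$, $f$ tends to $1-r^{1-n}$ uniformly on
$r\geq1/2$, together with its first derivative. For small $\epsilon\neq0$ it therefore has a
single, simple zero there, and the metric is an asymptotically flat black hole with a bifurcate
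horizon. Since $h$ is strictly monotonic, (\ref{P}) defines $U$ on the whole range of $\Psi$.

By contrast, the exterior of the four-dimensional Reissner--Nordstr\"om black hole, with mass
$M$ and charge $e\neq0$, carries only $\Psi=0$. By Theorem~\ref{th1}(b) and the remark after it,
a stealth depends on $r$ alone. With $\rho=r$, the second equation of (\ref{sph}) gives
$1/h'=r(r^2-3Mr+2e^2)/(2e^2)$ wherever $\Psi\neq0$. This is incompatible with the first, which
says $(1/h')'=\nu$.

\subsubsection{The vacuum case}

For an Einstein metric with $D\geq4$, the tensor (\ref{W}) is the Weyl tensor $W$, and the right
side of (\ref{alg}) vanishes. Wherever $\Psi\neq0$ we obtain Brinkmann's condition \cite{Bri},
\begin{equation}
W_{abc}{}^d\nabla_d\Psi=0 .
\end{equation}
In four dimensions, a Weyl tensor that annihilates a nonzero vector is of Petrov type N or O
\cite{Exact}. The Schwarzschild and Kerr metrics of nonzero mass, with or without a cosmological
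constant, are everywhere of type D. They therefore admit no nonconstant stealth, even locally,
for any $\xi$ and $U$. This settles the Kerr question of \cite{FS}. It also shows that the
radial profiles of \cite{ACCRS} have no counterpart on Schwarzschild.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The time independence of stealths on the $(1+1)$-dimensional dilatonic black hole is an instance
of a general fact. On a fixed background, a nowhere vanishing stealth is determined by at most
$D+2$ constants, on which the isometries act linearly. A bifurcate horizon allows only the rates
$0$ and $\pm\kappa$, and a flat infinity removes the nonzero ones. On any background, breaking a
Killing symmetry requires one of the potentials (\ref{U}), with $\lambda_3=0$ unless the metric
is Einstein.

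These results also apply beyond stealths. The equations $T^S_{ab}=0$ are the vacuum equations of
Brans--Dicke theory for the field $\Psi^2$, with parameter $\omega_{BD}=-1/(4\xi)$ and an
arbitrary potential. Theorem~\ref{th1} thus derives the stationarity of the scalar from that of
the Jordan-frame metric. This property enters the no-hair theorems of \cite{Haw,SF}. Its
analogue for minimal coupling was established in \cite{GJ,Smo}.

Some cases are not covered. Theorem~\ref{th1} says nothing about degenerate horizons when (M)
fails. For the couplings (\ref{exc}), it treats stealths with zeros only on analytic, simply
connected backgrounds. Finally, for a general coupling function, or for a field that
back-reacts through an additional Einstein--Hilbert term, the analogue of (\ref{lin}) is
nonlinear and a different argument is needed.

\end{document}
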